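\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\C{\mathbb C}\def\R{\mathbb R}\def\HH{\mathbb H}\def\OO{\mathbb O}
\def\fn{\mathfrak n}\def\fa{\mathfrak a}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cA{\mathcal A}
\def\m#1{\mathbf{#1}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Novikov--Shubin invariants in rank one]{Novikov--Shubin invariants of the quaternionic and octonionic Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We (1) compute the Novikov--Shubin invariants of the quaternionic Heisenberg groups in every degree; (2) do the same for the octonionic Heisenberg group, which completes the computation for the horospherical groups of all rank one symmetric spaces; and (3) show that the invariants are not determined by the complexified graded Lie algebra.
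\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a simply connected nilpotent Lie group with a left invariant metric. The spectral density $F_k(t)$ is the von Neumann trace, per unit volume, of the spectral projection of $d^*d$ on $k$-forms for the interval $(0,t^2]$. When $F_k(t)\asymp t^{\alpha_k}$ as $t\to0$, the exponent $\alpha_k$ is the $k$-th \emph{Novikov--Shubin invariant}. These numbers govern the large time decay of the heat kernel on forms, and they are homotopy invariants of the compact quotients of $N$; see \cite{GS} and \cite[Chapter 2]{Luck}, where the index is shifted by one. The invariant $\alpha_0$ is the degree $Q$ of volume growth. Few of the higher invariants are known, and the following basic case has, to our knowledge, remained open: \emph{what are the Novikov--Shubin invariants of the horospherical groups of rank one symmetric spaces?}

For real hyperbolic space $N$ is abelian, and every $\alpha_k$ equals $Q$. For complex hyperbolic space $N$ is a Heisenberg group, and the answer is due to Lott \cite{Lott} in dimension three and to Rumin \cite{R99,R00} in general; see also Schubert \cite{Sch}. Rumin \cite{R99,R01} proved more: if the Lie algebra cohomology groups $H^k(\fn)$ and $H^{k+1}(\fn)$ each have a single weight, and the two weights differ by $s$, then $\alpha_k=Q/s$. When several weights occur, the weights give at best an interval containing $\alpha_k$. This happens in $2n+2$ degrees for the quaternionic Heisenberg group of dimension $4n+3$, and in eight degrees for the octonionic group. The main result settles all of these degrees.

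\begin{theorem}\label{T:main}
Let $0\le k<\dim N$.
\begin{enumerate}
\item[(a)] If $\fn=\HH^n\oplus\mathrm{Im}\,\HH$ with $n\ge1$, then $F_k(t)\asymp t^{\alpha_k}$ with
\[
\alpha_k=\begin{cases}2n+3,&k=n,\ 2n+1,\ 3n+2,\\ 4n+6,&\text{otherwise.}\end{cases}
\]
\item[(b)] If $\fn=\OO\oplus\mathrm{Im}\,\OO$, then $F_k(t)\asymp t^{\alpha_k}$ with
\[
\alpha_k=\begin{cases}11,&k=2,3,5,7,9,11,12,\\ 22,&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\noindent We claim no novelty for the degrees covered by Rumin's formula, or for one-forms, which are studied in detail in \cite{R01}. The theorem has two immediate consequences.
\begin{enumerate}
\item[(i)] On $k$-forms the local heat trace at large time $T$ is comparable to $T^{-Q/4}$ if $k$ or $k-1$ is one of the listed degrees, and to $T^{-Q/2}$ otherwise.
\item[(ii)] In the complex, quaternionic and octonionic cases, exactly $1$, $3$ and $7$ of the invariants equal $Q/2$, and the others equal $Q$. Hence $\sum_k1/\alpha_k=1$ for every horospherical group of rank one.
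\end{enumerate}

The second result of the paper, Proposition \ref{P:indef}, explains why weights alone cannot give the theorem. The indefinite quaternionic Heisenberg groups have the same complexified graded Lie algebra as the group in (a), but a different rate of heat decay in degree $2n$. We do not obtain a formula for arbitrary nilpotent groups.

Proposition \ref{P:crit} reduces Theorem \ref{T:main} to a question about the first order part of Rumin's complex. In the quaternionic case we answer it by restricting to the maximal complex abelian subalgebras of the first layer that are parameterized by a Lagrangian Grassmannian (Theorem \ref{T:quat}). In the octonionic case we use Weitzenb\"ock identities (Theorem \ref{T:oct}).

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

Section \ref{S:groups} describes the groups and their representations. Section \ref{S:kostant} recalls Kostant's theorem, and Section \ref{S:rumin} recalls Rumin's complex. Throughout, forms and modules are complexified, and $c,C$ denote positive constants that depend only on $N$.

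\subsection{The groups and their representations}\label{S:groups}

Write $\fn=V\oplus Z$, with $V=\HH^n$ or $\OO$, and $Z=\mathrm{Im}\,\HH$ or $\mathrm{Im}\,\OO$. Set $\dim V=2m$, so that $Q=2m+2\dim Z$. Choose orthonormal bases $X_i$ of $V$ and $z_a$ of $Z$. Then $Z$ is central and
\[
[x,y]=\sum_a\langle J_ax,y\rangle z_a\qquad(x,y\in V),
\]
where the $J_a$ are skew-symmetric and $J_aJ_b+J_bJ_a=-2\delta_{ab}$. The group $M=\mathrm{Sp}(1)\times\mathrm{Sp}(n)$, respectively $M=\mathrm{Spin}(7)$, acts by isometric automorphisms, and is transitive on the unit sphere of $Z$; see \cite{CDKR}. We use this metric. The exponents do not depend on the choice \cite{GS}. The Hodge star gives
\begin{equation}\label{E:star}
F_k=F_{\dim N-1-k}.
\end{equation}

The nontrivial irreducible unitary representations of $N$ are of two kinds.
\begin{itemize}
\item For a real covector $0\ne\xi\in V^*$ there is the \emph{character} $X\mapsto i\xi(X)$.
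\item For a real covector $0\ne\lambda\in Z^*$ there is the \emph{Fock module} $\cF=\bigoplus_{\nu\ge0}\cF_\nu$, with $\cF_\nu=\Sym^\nu W$ and $\dim_\C W=m$. Here $Z$ acts by $i\lambda$. The two eigenspaces of $J_\lambda=\sum\lambda(z_a)J_a$ act by creation and annihilation operators, and $-\sum X_i^2=|\lambda|(2\nu+m)$ on $\cF_\nu$.
\end{itemize}
We call these the \emph{test representations}, and write $\cH$ for any one of them. A sequence of matrices over the enveloping algebra $U(\fn)$ is \emph{exact} at a given term if it is exact there in every test representation. The Plancherel measure is carried by the Fock modules, and is a constant multiple of $|\lambda|^m\,d\lambda$ \cite{CG}. In particular, a nonzero homogeneous $M$-equivariant matrix over $U(\fn)$ is nonzero in some Fock module, and therefore in all of them.

\subsection{Weights, levels and Kostant's theorem}\label{S:kostant}

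The elements of $\Lambda^{k-e}V^*\otimes\Lambda^eZ^*$ have degree $k$, \emph{level} $e$ and \emph{weight} $k+e$. The Lie algebra differential $d_0$ preserves the weight. So $H^k=H^k(\fn)$ is the direct sum of its parts $H^k_e$ of level $e$.

The algebra $\fn_\C$ is the nilradical of a parabolic subalgebra of $\mathfrak{sp}_{2n+4}\C$, respectively $\mathfrak f_4$. Let $\rho$ be half the sum of the positive roots. For an element $w$ of the Weyl group, set $\Delta(w)=\{\beta>0\mid(w\rho,\beta)<0\}$.

\begin{theorem}[Kostant \cite{Kos}]\label{T:K}
As a module for the Levi factor, $H^\bullet(\fn)$ has one irreducible summand for each $w$ such that $w\rho$ is dominant for the Levi factor. This summand has highest weight $w\rho-\rho$, and is generated by the wedge of the covectors dual to the root vectors of $\Delta(w)$. The dual summand of the homology is generated by the wedge of these root vectors.
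\end{theorem}

\noindent The degree of the summand is thus $|\Delta(w)|$, and its level is the number of roots of $Z$ in $\Delta(w)$.

\subsection{Rumin's complex}\label{S:rumin}

In a left invariant frame the exterior derivative is a matrix over $U(\fn)$,
\[
d=d_0+d_1+d_2,\qquad d_1=\sum X_i^*\wedge X_i,\qquad d_2=\sum z_a^*\wedge z_a,
\]
and $d_j$ raises the weight by $j$. This complex is exact. Indeed, $d\iota_X+\iota_Xd=X+\mathrm{ad}^*_X$ for $X\in\fn$. The operator $\mathrm{ad}^*_X$ is nilpotent, and in each test representation some $X$ acts by a nonzero scalar.

Identify $H^\bullet$ with $\ker d_0\cap\ker d_0^*$. Let $\Pi$ be the orthogonal projection onto it, and let $G$ be the Moore--Penrose inverse of $d_0$. Since $G(d_1+d_2)$ raises the weight, it is nilpotent. Rumin's differential \cite{R99} on $H^\bullet$ is
\[
d_c=\Pi\,(d_1+d_2)\,\bigl(1+G(d_1+d_2)\bigr)^{-1}.
\]
By the homological perturbation lemma, $d_c^2=0$, and there are chain maps $f:(\Lambda\fn^*,d)\to(H^\bullet,d_c)$ and $g:(H^\bullet,d_c)\to(\Lambda\fn^*,d)$, and a homotopy $K$, with
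\begin{equation}\label{E:htpy}
fg=1,\qquad 1-gf=dK+Kd.
\end{equation}
All of these are $M$-equivariant matrices over $U(\fn)$. In particular $d_c$ is exact.

The component $H^k_e\to H^{k+1}_{e'}$ of $d_c$ is homogeneous of order $1+e'-e$, and vanishes if $e'<e$. Let $D$ be the first order part of $d_c$. It is induced by $d_1$, it preserves the level, and $D^2=0$. We call $(H^\bullet_e,D)$ the \emph{complex of level $e$}.

\begin{lemma}\label{L:min}
For $k\ge1$, every irreducible $M$-summand of $H^k$ is the target of a nonzero component of $d_c$.
\end{lemma}

\begin{proof}
The transpose of $d$ is the Chevalley--Eilenberg resolution of the trivial $U(\fn)$-module. By \eqref{E:htpy}, the transpose of $d_c$ is also a free resolution, and its entries lie in the augmentation ideal. A generator of positive degree with zero boundary would be a cycle that is not a boundary.
\end{proof}

\section{Spectral density and the first order complex}

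\subsection{Blocks}

Fix a unit covector $\lambda_0\in Z^*$, and let $\pi_\varepsilon$ be the Fock module of $\varepsilon^2\lambda_0$, for $\varepsilon>0$. We realize all the $\pi_\varepsilon$ on one space $\cF$, so that an element of $U(\fn)$ of order $j$ scales by $\varepsilon^j$. The Plancherel formula and the transitivity of $M$ give
\begin{equation}\label{E:planch}
F_k(t)=c\int_0^\infty\#\{\text{singular values of }\pi_\varepsilon(d)\text{ in degree }k\text{ lying in }(0,t]\}\ \varepsilon^{Q-1}\,d\varepsilon .
\end{equation}

The subgroup $M_0=\mathrm{Sp}(n)$, respectively $M_0=\mathrm{Spin}(6)=\mathrm{SU}(4)$, fixes $\lambda_0$. It acts irreducibly on $\cF_\nu$, with highest weight $\nu\varpi$, where $\varpi$ is the highest weight of $W$. A \emph{block} is an $M_0$-isotypic component $\tau$ of $\Lambda\fn^*\otimes\cF$. Blocks are preserved by every $M$-equivariant matrix over $U(\fn)$.

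If $\tau$ meets $\Lambda\fn^*\otimes\cF_\nu$, then its highest weight differs from $\nu\varpi$ by a weight of $\Lambda\fn^*$. Let $\nu_\tau$ be the least such $\nu$. Then $\tau$ involves only the $\cF_\nu$ with $\nu_\tau\le\nu\le\nu_\tau+C$. So blocks are finite dimensional, and
\begin{equation}\label{E:count}
\sum_{1+\nu_\tau\le x}\dim\tau\le Cx^m .
\end{equation}
The \emph{scale} of the pair $(\tau,\varepsilon)$ is
\[
h=\varepsilon\sqrt{1+\nu_\tau}.
\]
On $\tau$, a fixed operator of order $j$ has norm $O(h^j)$, uniformly in $\tau$ and $\varepsilon$.

The next lemma is an elementary special case of the Rockland criterion of Helffer and Nourrigat \cite{HN}.

\begin{lemma}\label{L:unif}
Let $P_0\xrightarrow{A}P_1\xrightarrow{B}P_2$ be a sequence of $M$-equivariant matrices over $U(\fn)$ between submodules of $\Lambda\fn^*$, exact at $P_1$. Then on every block, at scale $h=1$,
\[
|B\varphi|+|A^*\varphi|\ge c\,|\varphi|\qquad(\varphi\in P_1\otimes\cF).
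\]
Consequently $\varphi=A\psi+\varphi'$, with $|\psi|\le C|\varphi|$ and $|\varphi'|\le C|B\varphi|$.
\end{lemma}

\begin{proof}
The inequality holds on any finite set of blocks, by exactness. If it fails, then there are unit vectors $\varphi_j$, in blocks with $\nu_\tau\to\infty$, such that $\langle L\varphi_j,\varphi_j\rangle\to0$. Here $L=B^*B+AA^*$.

For each $u\in\End(P_1)\otimes U(\fn)$ the numbers $\langle u\varphi_j,\varphi_j\rangle$ are bounded. Their limit along an ultrafilter is a positive functional $\ell(u)$ with $\ell(1)=1$. Since $\varepsilon^2=1/(1+\nu_\tau)\to0$, the functional vanishes on the ideal generated by $Z$ and $2+\sum X_i^2$. It is therefore a positive functional on matrix valued polynomials on the sphere $|\xi|^2=2$. In the associated cyclic representation the coordinates are bounded commuting self-adjoint operators. By the spectral theorem, $\ell$ is integration against a positive matrix valued measure on the sphere. Exactness for characters says that $L(\xi)$ is positive definite there. So $\ell(L)>0$, a contradiction.

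For the last assertion, take $\varphi'\perp\ker B=\mathrm{im}\,A$ and $\psi\perp\ker A$.
\end{proof}

\subsection{The criterion}

On a block, the ranks of $d_c$ and $D$ do not depend on $\varepsilon$.

\begin{proposition}\label{P:crit}
Let $0\le k<\dim N$, and let $t$ be small.
\begin{enumerate}
\item[(a)] We have $F_k(t)\ge c\,t^Q$.
\item[(b)] If $\rank d_c>\rank D$ in degree $k$ on some block, then $F_k(t)\ge c\,t^{Q/2}$.
\item[(c)] Let $e$ and $s\ge1$ be integers. Suppose that $H^k=H^k_e\oplus H^k_{e+1}$, that the complex of level $e$ is exact in degree $k$, and that all levels of $H^{k+1}$ are at most $e+s$. Then $F_k(t)\le C\,t^{Q/s}$.
\end{enumerate}
\end{proposition}

\noindent In (c) we allow $H^k_e=0$, in which case the exactness hypothesis is vacuous.

\begin{proof}
Let $\sigma$ and $\sigma_c$ be the least nonzero singular values of $d$ and $d_c$ in degree $k$, for the pair $(\tau,\varepsilon)$. We set them equal to $\infty$ for the zero map.

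The Hodge Laplacian is $-\sum X_i^2-\sum z_a^2$ plus terms of order at most one. It is therefore bounded below by $h^2/2-C$ on $\tau$. Fix $h_1$ so that $\sigma\ge1$ whenever $h\ge h_1$. For $h\le h_1$ the operators $f,g,K$ are uniformly bounded. If $\beta$ is $d$-exact and $d_c\varphi=f\beta$, then $d(g\varphi+K\beta)=\beta$. If $\gamma$ is $d_c$-exact and $d\alpha=g\gamma$, then $d_cf\alpha=\gamma$. Hence
\begin{equation}\label{E:compare}
\sigma^{-1}\le C(1+\sigma_c^{-1})\quad\text{and}\quad\sigma\le C\sigma_c\qquad(h\le h_1).
\end{equation}

By Lemma \ref{L:min}, there is a block on which $d_c\ne0$ in degree $k$. On a fixed block, $\pi_\varepsilon(d_c)=\varepsilon\,\pi_1(D)+O(\varepsilon^2)$. So $\sigma_c\le C\varepsilon$ on that block, and $\sigma_c\le C\varepsilon^2$ on a block as in (b). Parts (a) and (b) now follow from \eqref{E:planch} and \eqref{E:compare}.

For (c), first take $h=1$, and let $\gamma$ be $d_c$-exact of degree $k+1$. Lemma \ref{L:unif}, applied to $d_c$, gives a primitive $\varphi=\varphi_e+\varphi_{e+1}$ with $|\varphi|\le C|\gamma|$. The level $e$ component of $\gamma$ is $\gamma_e=D\varphi_e$. The same lemma, applied to the complex of level $e$, gives $\varphi_e=D\psi+\varphi'$, with $|\psi|\le C|\gamma|$ and $|\varphi'|\le C|\gamma_e|$. Replacing $\varphi$ by $\varphi-d_c\psi$, we obtain a primitive with
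\begin{equation}\label{E:prim}
|\varphi_e|\le C|\gamma_e|,\qquad|\varphi_{e+1}|\le C|\gamma|.
\end{equation}

Let $\mathtt T$ be the operator that multiplies a form by its weight. At scale $h$ the differential is $h^{\mathtt T}\hat d_c\,h^{-\mathtt T}$, where $\hat d_c$ is the differential at scale one. Apply \eqref{E:prim} to $h^{-\mathtt T}\gamma$, and multiply the primitive by $h^{\mathtt T}$. For $h\le h_1$ this gives a primitive of $\gamma$ with
\[
|\varphi_e|\le Ch^{-1}|\gamma_e|,\qquad|\varphi_{e+1}|\le Ch^{k+e+1}h^{-(k+1+e+s)}|\gamma|=Ch^{-s}|\gamma|.
\]
So $\sigma_c\ge ch^s$, and $\sigma\ge ch^s$ by \eqref{E:compare}. Thus only the pairs with $h\le\delta=Ct^{1/s}$ contribute to \eqref{E:planch}. By \eqref{E:count}, and because $Q>2m$,
\[
F_k(t)\le C\int_0^\delta(\delta/\varepsilon)^{2m}\varepsilon^{Q-1}\,d\varepsilon\le C\delta^Q.\qedhere
\]
\end{proof}

\section{The quaternionic Heisenberg groups}

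In this section $Q=4n+6$. We have $V_\C=A\otimes W$ and $Z_\C=\Sym^2A$, where $\dim A=2$ and $(W,\omega)$ is a symplectic space of dimension $2n$. The bracket is
\[
[a\otimes v,\,a'\otimes v']=\omega(v,v')\,aa'.
\]
Conjugation on $V_\C$ is $j\otimes j$, for quaternionic structures $j$ on $A$ and $W$, and $\omega(v,jv)>0$ for $v\ne0$. The Levi factor is $\mathrm{GL}(A)\times\mathrm{Sp}(W)$.

\subsection{The levels}

Here $\rho=(n+2,\dots,1)$. The roots of $V$ are $\epsilon_i\pm\epsilon_l$ with $i\le2<l$, and those of $Z$ are $2\epsilon_1$, $\epsilon_1+\epsilon_2$ and $2\epsilon_2$. The vectors $w\rho$ of Theorem \ref{T:K} begin with two integers $x>y$, whose absolute values are distinct elements of $\{1,\dots,n+2\}$. Their other entries are positive and decreasing. The weight is $2n+3-x-y$, and the level is the number of negative terms among $x$, $x+y$, $y$. So the levels occur in the following degrees.
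\begin{equation}\label{E:qlevels}
\begin{array}{c|cccc}
\text{level}&0&1&2&3\\ \hline
\text{degrees}&[0,\,2n]&[n+1,\,2n+1]&[2n+2,\,3n+2]&[2n+3,\,4n+3]
\end{array}
\end{equation}

\subsection{The complex of level zero}

\begin{theorem}\label{T:quat}
The complex $(H_0^\bullet\otimes\cH,D)$ is acyclic when $\cH$ is a nontrivial character. When $\cH$ is a Fock module, its cohomology lies in degree $n$, where it is the $n$-th fundamental representation of $\mathrm{Sp}(W)$.
\end{theorem}

Let $Y$ be the Grassmannian of Lagrangian subspaces $L\subset W$. Each $\fa_L=A\otimes L$ is an abelian subalgebra of $\fn_\C$, and these subalgebras form a vector bundle $\fa$ on $Y$. We compute the complex on $Y$, in the manner of the Penrose transform \cite{BE}. The injectivity in the next lemma is an instance of a fact proved by Robles \cite{Rob} for all parabolic gradings: the level zero homology is spanned by the Levi orbits of the abelian subalgebras attached to the sets $\Delta(w)$.

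\begin{lemma}\label{L:BW}
Restriction of forms is an isomorphism $H^k_0\to\Gamma(Y,\Lambda^k\fa^*)$, and the bundle $\Lambda^k\fa^*$ has no higher cohomology.
\end{lemma}

\begin{proof}
The space $H^\bullet_0$ is the quotient of $\Lambda V^*$ by the ideal generated by $d_0Z^*$. This ideal restricts to zero on each $\fa_L$, so the map is well defined.

If $w$ has level zero, then all entries of $w\rho$ are positive. So $\Delta(w)$ consists of roots $\epsilon_i-\epsilon_l$ with $i\le2<l$. The root vectors of all such roots span one of the $\fa_L$. By Theorem \ref{T:K}, the dual of $H_0^k$ is therefore spanned by the subspaces $\Lambda^k\fa_L$. This proves injectivity.

The Cauchy formula gives $\Lambda^k\fa^*=\bigoplus_\mu S_\mu A^*\otimes S_{\mu'}L^*$, where $\mu$ runs over the partitions of $k$ in a $2\times n$ rectangle. By the Borel--Weil--Bott theorem \cite{Bott}, the bundle $S_{\mu'}L^*$ has no higher cohomology, and its sections form the irreducible $\mathrm{Sp}(W)$-module of highest weight $\mu'$. Thus $\Gamma(Y,\Lambda^k\fa^*)$ is a sum of pairwise inequivalent irreducible Levi modules, one for each $\mu$. Since $\Lambda^kV^*$ maps onto every fibre, the image of restriction contains each of them.
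\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quat}]
Let $\mathcal K^\bullet=\Lambda^\bullet\fa^*\otimes\cH$ be the complex of bundles on $Y$ whose fibre at $L$ is the cochain complex of $\fa_L$ with coefficients in $\cH$. Its differential is the restriction of $d_1$. By Lemma \ref{L:BW}, its hypercohomology is the cohomology of $(H_0^\bullet\otimes\cH,D)$.

Suppose that $\cH$ is the character $\xi$. The positivity of $\omega(v,jv)$ gives $L\cap jL=0$, so that $V_\C=\fa_L\oplus\overline{\fa_L}$. As $\xi$ is real and nonzero, it does not vanish on any $\fa_L$. Each fibre of $\mathcal K^\bullet$ is then the Koszul complex of a nonzero covector, and $\mathcal K^\bullet$ is acyclic.

Suppose that $\cH=\cF=\Sym W$. The eigenspaces of $J_\lambda$ are $a_\pm\otimes W$ for a basis $a_+,a_-$ of $A$. Up to nonzero constants, $a_+\otimes v$ acts as multiplication by $v$, and $a_-\otimes v$ acts as the derivation $\omega(v,\cdot)$. Write
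\[
\mathcal K^\bullet=\bigoplus\Lambda^p(a_+\otimes L)^*\otimes\Lambda^q(a_-\otimes L)^*\otimes\cF_\nu .
\]
The differential preserves $\nu-p+q$, so $\mathcal K^\bullet$ is a direct sum of complexes of finite rank. The term $(p,q,\nu)=(n,0,0)$ is the line bundle $\Lambda^nL^*$, and it consists of cocycles.

Choose a Lagrangian complement $L'$ of $L$, so that $\cF=\Sym L\otimes\Sym L'$. The fibre of $\mathcal K^\bullet$ at $L$ is the tensor product of two complexes. One is the Koszul complex $\Lambda L^*\otimes\Sym L$, whose cohomology is $\Lambda^nL^*\otimes1$. The other is the de Rham complex of the polynomial ring $\Sym L'$, whose cohomology is the constants. So the inclusion of $\Lambda^nL^*$, placed in degree $n$, is a quasi-isomorphism. The Borel--Weil--Bott theorem for this line bundle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
By \eqref{E:star} we may assume $k\le2n+1$. We use Proposition \ref{P:crit} and the table \eqref{E:qlevels}.

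If $k<n$, then part (c) applies with $(e,s)=(-1,1)$. If $n<k\le2n$, then it applies with $(e,s)=(0,1)$, by Theorem \ref{T:quat}. Together with part (a), this gives $F_k(t)\asymp t^Q$ in both ranges.

If $k=n$ or $k=2n+1$, then part (c) applies with $(e,s)=(-1,2)$ or $(0,2)$, respectively. It remains to check the hypothesis of part (b). In degrees below $n$ we have $d_c=D$. In degree $n$ the complex $d_c$ is exact, while $D$ has cohomology in the Fock module. So $\rank d_c>\rank D$ in degree $n$ on some block. In degree $2n+1$ we have $D=0$, while $d_c\ne0$ by Lemma \ref{L:min}. Thus $F_k(t)\asymp t^{Q/2}$ in both cases.
\end{proof}

\section{The octonionic Heisenberg group}

In this section $Q=22$, and $V$ and $Z$ are the spin and vector representations of $\mathrm{Spin}(7)$. We name irreducible $\mathrm{Spin}(7)$-modules by their dimensions.

\subsection{The levels}

Here $2\rho=(11;5,3,1)$. The roots of $V$ are $\frac12(1;\pm1,\pm1,\pm1)$, and those of $Z$ are $\epsilon_1$ and $\epsilon_1\pm\epsilon_l$. The Weyl orbit of $2\rho$ consists of the signed permutations of $(11,5,3,1)$, $(10,6,4,2)$ and $(9,7,5,1)$. If $w\rho=(x_0;x,y,z)$ with $x>y>z>0$, then the corresponding summand has highest weight $(x-\frac52,y-\frac32,z-\frac12)$ and dimension
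\[
\tfrac1{90}\,xyz\,(x^2-y^2)(x^2-z^2)(y^2-z^2).
\]
Counting the roots that pair negatively with $w\rho$ gives all summands of degree at most seven.
\begin{equation}\label{E:olevels}
\begin{array}{c|c|c|c||c|c|c|c}
2w\rho&k&e&\text{module}&2w\rho&k&e&\text{module}\\ \hline
(11;5,3,1)&0&0&\m1&(5;11,3,1)&5&1&\m{77}\\
(10;6,4,2)&1&0&\m8&(4;10,6,2)&5&2&\m{512}\\
(9;7,5,1)&2&0&\m{21}&(3;11,5,1)&6&2&\m{330}\\
(7;9,5,1)&3&1&\m{105}&(2;10,6,4)&6&3&\m{560}\\
(6;10,4,2)&4&1&\m{168}&(1;11,5,3)&7&3&\m{616}\\
(5;9,7,1)&4&2&\m{168}'&(1;9,7,5)&7&3&\m{294}
\end{array}
\end{equation}
By Poincar\'e duality, $H^8$ has level four.

The modules $\m{27}$ and $\m{77}$ consist of the traceless symmetric tensors on $Z$ of ranks two and three. We will use the decompositions
\begin{equation}\label{E:tensor}
\begin{aligned}
\m7\otimes\m7&=\m{27}+\m{21}+\m1,&\m7\otimes\m{27}&=\m{105}+\m{77}+\m7,\\
\m8\otimes\m7&=\m{48}+\m8,&\m8\otimes\m{27}&=\m{168}+\m{48},\\
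\m8\otimes\m{77}&=\m{448}+\m{168},&\m8\otimes\m{330}&=\m{1512}+\m{448}+\m{512}+\m{168}.
\end{aligned}
\end{equation}
Under $\mathrm{SU}(4)$ we have $V_\C=W\oplus W^*$ and $Z_\C=\C\oplus\Lambda^2W$. So $\m1+\m7-\m8=\sum(-1)^j\Lambda^jW$, and the Koszul complex gives
\begin{equation}\label{E:koszul}
(\m1+\m7-\m8)\otimes\cF=\m1 .
\end{equation}
Identities of this kind are identities between the multiplicities of the $\mathrm{SU}(4)$-types, each of which is finite.

\subsection{Exactness of the first order complex}

\begin{theorem}\label{T:oct}
The complex $\m{105}\to\m{168}\to\m{77}\to0$ of level one is exact in degrees four and five. The complex $\m{168}'\to\m{512}\to\m{330}\to0$ of level two is exact in degree six.
\end{theorem}

For an $M$-module $P$ and $\varphi\in P\otimes\cH$, set $\nabla\varphi=\sum X_i\otimes X_i\varphi\in V\otimes P\otimes\cH$. For $\beta=\sum X_i\otimes\beta_i$, set $\dv\beta=\sum X_i\beta_i$. In a test representation $\nabla$ is injective.

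The space $\End V$ is the orthogonal sum of the spans of $1$, the $J_a$, the $J_aJ_b$ and the $J_aJ_bJ_c$, with distinct indices. For $a\ne b$ the matrix $J_aJ_b$ is skew-symmetric and orthogonal to every $J_c$. Hence
\begin{equation}\label{E:null}
\sum_{i,l}(J_aJ_b)_{il}\,X_iX_l=\tfrac12\sum_{i,l}(J_aJ_b)_{il}\,[X_i,X_l]=0\qquad(a\ne b).
\end{equation}
It follows that, for $u_1,\dots,u_7\in\cH$,
\begin{equation}\label{E:iso}
\Bigl|\sum_aJ_a\nabla u_a\Bigr|^2=\sum_a|\nabla u_a|^2 .
\end{equation}

\begin{lemma}\label{L:beta}
Let $R=\{\beta\in V\otimes\cH\mid\dv(J_a\beta)=0\text{ for all }a\}$. If $\beta_1,\dots,\beta_7\in R$ and $\sum J_b\beta_b=0$, then every $\beta_b$ is zero.
\end{lemma}

\begin{proof}
For the character $\xi$, the vectors $\xi,J_1\xi,\dots,J_7\xi$ form an orthogonal basis of $V$. So $R=\C\xi$, and the lemma follows.

Let $\cH=\cF$, and choose $z_1$ in the direction of $\lambda$. The map $V\otimes\cF\to Z\otimes\cF$ that defines $R$ is surjective, since its adjoint is injective by \eqref{E:iso}. By \eqref{E:koszul}, $R\simeq\bigoplus_{\nu\ge1}\cF_\nu$ as an $\mathrm{SU}(4)$-module.

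Write $\nabla=\nabla'+\nabla''$ according to the eigenspaces $W$ and $W^*$ of $J_1$. The operator $\nabla'$ lowers $\nu$ by one, and $\nabla''$ raises it by one. By the Pieri rule, for $\nu\ge1$ the module $\cF_\nu$ occurs exactly twice in $V\otimes\cF$, as $\nabla'\cF_\nu$ and $\nabla''\cF_\nu$. So its copy in $R$ consists of the elements
\[
p_\nu\nabla'u+q_\nu\nabla''u,\qquad u\in\cF_\nu,
\]
for a fixed pair $(p_\nu,q_\nu)\ne(0,0)$. The equation $\dv(J_1\beta)=0$ gives $p_\nu|\nabla'u|^2=q_\nu|\nabla''u|^2$. Therefore both $p_\nu$ and $q_\nu$ are nonzero.

We must show that the equivariant map $Z\otimes R=R\oplus(\Lambda^2W\otimes R)\to V\otimes\cF$ is injective. By the Pieri rule the two summands have no type in common, so we may treat them separately. On the first, the map is $J_1$. For the second, suppose that $\sum_{b\ge2}J_b\beta_b=0$, and write $\beta_b=\sum_\nu(p_\nu\nabla'+q_\nu\nabla'')u_{b,\nu}$. Each $J_b$ with $b\ge2$ interchanges $W$ and $W^*$. Separating these two components, and then the degrees in $\cF$, we find
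\[
\sum_bJ_b\nabla'u_{b,\nu}=0=\sum_bJ_b\nabla''u_{b,\nu}\qquad\text{for each }\nu .
\]
Adding the two equations and applying \eqref{E:iso} gives $u_{b,\nu}=0$.
\end{proof}

The next lemma uses the conformal weight operator, a standard source of Weitzenb\"ock formulas; see Semmelmann and Weingart \cite{SW}.

\begin{lemma}\label{L:330}
Let $\varphi\in\m{330}\otimes\cH$. If the $\m{512}$-component of $\nabla\varphi$ vanishes, then $\varphi=0$.
\end{lemma}

\begin{proof}
By \eqref{E:tensor}, the algebra $\cA=\End_M(V\otimes\m{330})$ is spanned by four orthogonal projections $\Pi_\mu$. The decomposition of $\End V$ gives a decomposition $\cA=\cA_0\oplus\cA_1\oplus\cA_2\oplus\cA_3$, orthogonal for the trace form. The dimension of $\cA_2$ is the multiplicity of the adjoint representation in $\End(\m{330})$. For any irreducible module this multiplicity is the number of nonzero Dynkin labels \cite{PRV}. The labels of $\m{330}$ are $(2,1,0)$. So $\dim\cA_2=\dim\cA_2^\perp=2$.

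Let $B\in\cA$ be the Casimir operator of the tensor product, minus the Casimir operators of the two factors. It is a multiple of $\sum_{a<b}J_aJ_b\otimes L_{ab}$, where the $L_{ab}$ generate the action on $\m{330}$. So $B\in\cA_2$. Split $B^2$ into anticommutators and commutators. The anticommutators of the $J_aJ_b$ are scalars or products of four distinct $J$'s, and so contribute to $\cA_0\oplus\cA_3$. The commutators contribute a multiple of $B$. Hence $B^2+\kappa B\in\cA_2^\perp$, where $\kappa=-\tr B^3/\tr B^2$.

Let $\tilde\mu$ be the highest weight of a component, shifted by $(\frac52,\frac32,\frac12)$. On that component $B=|\tilde\mu|^2-42$.
\[
\begin{array}{c|cccc}
\text{component}&\m{1512}&\m{448}&\m{512}&\m{168}\\ \hline
\tilde\mu&(6,3,1)&(6,2,1)&(5,3,1)&(5,2,1)\\
B&4&-1&-7&-12\\
B^2+5B&36&-4&14&84
\end{array}
\]
We find $\tr B^2=73920$ and $\tr B^3=-369600$, so $\kappa=5$. Thus $\cA_2^\perp$ is spanned by $1$ and $B^2+5B$.

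Set $\Theta=\sum_\mu(\tr\Pi_\mu)^{-1}|\Pi_\mu\nabla\varphi|^2\,\Pi_\mu$. Then $\tr(S\Theta)=\langle S\nabla\varphi,\nabla\varphi\rangle$ for $S\in\cA$. By \eqref{E:null}, this vanishes for $S\in\cA_2$. So the eigenvalues of $\Theta$ are the values of an affine function at $36$, $-4$, $14$ and $84$. These values are nonnegative, and the value at $14$ is zero. Since $-4<14<84$, the function is zero. Therefore $\nabla\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:oct}]
Exactness at a term means that $D$ and $D^*$ have no common kernel there. Since $V$ is minuscule, $V\otimes P$ is multiplicity free for irreducible $P$. So a nonzero equivariant first order operator $P\to P'$ between irreducible modules is, up to a nonzero scalar, the $P'$-component of $\nabla$. The same holds for its adjoint. As $d_c$ does not lower the level, Lemma \ref{L:min} shows that both maps of level one are nonzero.

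\emph{Level one, degree five.} Let $u=(u_{abc})\in\m{77}\otimes\cH$ satisfy $D^*u=0$, so that $\nabla u$ has no $\m{168}$-component. The tensor $\sum_aJ_a\nabla u_{abc}$ is the image of $\nabla u$ under an equivariant map $\m8\otimes\m{77}\to\m8\otimes\m{27}$. It vanishes by \eqref{E:tensor}. So $u=0$ by \eqref{E:iso}.

\emph{Level one, degree four.} Regard $\psi\in\m{168}\otimes\cH$ as a traceless symmetric tensor $(\psi_{bc})$ with entries in $V\otimes\cH$. Since $\m{168}$ does not occur in $\m8\otimes\m7$, we have $\sum_bJ_b\psi_{bc}=0$, and $\m7$ does not occur in $\m8\otimes\m{168}$. Suppose that $D\psi=0$ and $D^*\psi=0$. Then $\nabla\psi$ has no component of type $\m{77}$, $\m{105}$ or $\m7$. The tensor $\dv(J_a\psi_{bc})$ is the image of $\nabla\psi$ under an equivariant map to $\m7\otimes\m{27}$, and so vanishes by \eqref{E:tensor}. Lemma \ref{L:beta}, applied for each fixed $c$, gives $\psi=0$.

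\emph{Level two, degree six.} By Lemma \ref{L:330}, it suffices to show that $D:\m{512}\to\m{330}$ is nonzero. Suppose that it is zero. Then $d_c^2=0$ forces the composite $\m{168}\to\m{77}\to\m{330}$ to vanish. We have shown that the first map is surjective in every Fock module, so the second map is zero. Then $\m{330}$ is the target of no nonzero component of $d_c$, contrary to Lemma \ref{L:min}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(b)]
By \eqref{E:star} we may assume $k\le7$. By \eqref{E:olevels} and Theorem \ref{T:oct}, Proposition \ref{P:crit}(c) applies with the following values.
\[
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
e&-1&-1&-1&0&1&1&2&2\\
s&1&1&2&2&1&2&1&2
\end{array}
\]
Together with Proposition \ref{P:crit}(a), this settles $k=0,1,4,6$. For $k=2,3,5,7$ it remains to find a block on which $\rank d_c>\rank D$. For $k=2$ and $k=7$ we have $D=0$ and $d_c\ne0$.

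Since $d_c$ is exact, its image in degree $k+1$ is $\sum_{j\le k}(-1)^{k-j}H^j\otimes\cF$ as an $\mathrm{SU}(4)$-module. For $k=3$, the image of $D$ is $(\m{168}-\m{77})\otimes\cF$, by Theorem \ref{T:oct}. By \eqref{E:tensor} and \eqref{E:koszul}, the difference of the two images is
\begin{align*}
(\m{105}-\m{21}+\m8-\m1-\m{168}+\m{77})\otimes\cF
&=(\m{27}-\m7)\otimes(\m1+\m7-\m8)\otimes\cF\\
&=\m{27}-\m7 .
\end{align*}
This has dimension $20$, so the required block exists.

For $k=5$, the alternating sum $\sum_{j\le5}(-1)^{5-j}H^j$ has dimension $344$, while the image of $D$ lies in $\m{330}\otimes\cF$. Summed over the blocks with $\nu_\tau\le\nu$, the difference of the ranks is therefore at least $14\binom{\nu+4}{4}-O(\nu^3)$. This is positive for large $\nu$.
\end{proof}

\appendix
\section{Dependence on the real form}

Let $p,q\ge1$ and $n=p+q$. Let $N_{p,q}$ be the group with Lie algebra $\HH^n\oplus\mathrm{Im}\,\HH$ whose bracket is the imaginary part of a Hermitian form of signature $(p,q)$. Its complexified graded Lie algebra is that of the quaternionic Heisenberg group of the same dimension. For the latter group, Theorem \ref{T:main} shows that the local heat trace on $2n$-forms is comparable to $T^{-2n-3}$.

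\begin{proposition}\label{P:indef}
For large $T$, the local heat trace of $N_{p,q}$ on $2n$-forms is at least $c\,T^{-n-13/4}$.
\end{proposition}

\begin{proof}
The bracket is again given by anticommuting skew-symmetric complex structures. So the representations and the Plancherel measure are as in Section \ref{S:groups}. The Hermitian form $\omega(v,jv)$ is now indefinite.

A real covector $\xi_0$, viewed as a map $A\to W^*\simeq W$, has image spanned by a pair $v,jv$. The condition $\omega(v,jv)=0$ defines a real quadric cone of dimension $4n-1$. For $\xi_0\ne0$ on this cone, $v$ and $jv$ lie in a Lagrangian subspace $L$, so $\xi_0$ vanishes on $\fa_L$. Restriction to $\fa_L$ is then a nonzero functional on $H_0^{2n}$ that kills the image of $D$. Since $H_0^{2n+1}=0$, the complex $D$ has cohomology in degree $2n$ at the character $\xi_0$. So $\rank d_c>\rank D$ in degree $2n-1$ or $2n$.

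Let $\sigma(\xi)$ be the least singular value of $d+d^*$ on $2n$-forms at the character $\xi$. Since $d_c=D+O(|\xi_0|^2)$, the argument for \eqref{E:compare} gives $\sigma(\xi_0)\le C|\xi_0|^2$ for $|\xi_0|\le1$. As $d$ is affine in $\xi$,
\[
\sigma(\xi)\le C\bigl(|\xi_0|^2+|\xi-\xi_0|\bigr).
\]

The Fock representation of $\lambda$ has unit coherent states $\psi_\xi$, indexed by $\xi\in V^*$, with $|(X_i-i\xi(X_i))\psi_\xi|\le C|\lambda|^{1/2}$. They resolve the identity with respect to the measure $c|\lambda|^{-m}d\xi$. By Jensen's inequality and the Plancherel formula, the local heat trace is at least
\[
c\int_{|\lambda|\le1}\int_{V^*}\exp\bigl(-CT(\sigma(\xi)^2+|\lambda|)\bigr)\,d\xi\,d\lambda .
\]
The integrand is bounded below where $|\lambda|\le T^{-1}$, $|\xi|\le T^{-1/4}$ and $\xi$ lies within $T^{-1/2}$ of the cone. This region has volume at least $c\,T^{-3}\,T^{-(4n-1)/4}\,T^{-1/2}=c\,T^{-n-13/4}$.
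\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} R. Baston and M. Eastwood, \emph{The Penrose transform}, Oxford University Press, 1989.
\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.
\bibitem{CG} L. Corwin and F. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.
\bibitem{CDKR} M. Cowling, A. Dooley, A. Kor\'anyi and F. Ricci, \emph{$H$-type groups and Iwasawa decompositions}, Adv. Math. 87 (1991), 1--41.
\bibitem{GS} M. Gromov and M. Shubin, \emph{Von Neumann spectra near zero}, Geom. Funct. Anal. 1 (1991), 375--404.
\bibitem{HN} B. Helffer and J. Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979), 899--958.
\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.
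\bibitem{Lott} J. Lott, \emph{Heat kernels on covering spaces and topological invariants}, J. Differential Geom. 35 (1992), 471--510.
\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.
\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.
\bibitem{Rob} C. Robles, \emph{Schubert varieties as variations of Hodge structure}, Selecta Math. (N.S.) 20 (2014), 719--768.
\bibitem{R99} M. Rumin, \emph{Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups}, C. R. Acad. Sci. Paris S\'er. I 329 (1999), 985--990.
\bibitem{R00} M. Rumin, \emph{Sub-Riemannian limit of the differential form spectrum of contact manifolds}, Geom. Funct. Anal. 10 (2000), 407--452.
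\bibitem{R01} M. Rumin, \emph{Around heat decay on forms and relations of nilpotent Lie groups}, S\'emin. Th\'eor. Spectr. G\'eom. 19 (2001), 123--164.
\bibitem{Sch} L. Schubert, \emph{Spectral properties of the Laplacian on $p$-forms on the Heisenberg group}, Ph.D. thesis, University of Adelaide, 1997.
\bibitem{SW} U. Semmelmann and G. Weingart, \emph{The Weitzenb\"ock machine}, Compos. Math. 146 (2010), 507--540.
\end{thebibliography}
\end{document}
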